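\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the F\"{u}redi--Kahn--Seymour conjecture\\ for rank-3 hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\"{u}redi, Kahn and Seymour conjectured that every weighted hypergraph has a matching $M$ for which $\sum_{e\in M}(|e|-1+1/|e|)\,w(e)$ is at least the fractional optimum. Bansal and Harris proved that iterated rounding finds such a matching when the rank is 3, and obtained weaker factors for arbitrary rank. We give shorter proofs of both theorems, with the same guarantees for the same algorithm. The rank-3 theorem follows by counting the tight vertices of degree two. The general theorem follows by examining a single edge.
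\end{abstract}

\section{Introduction}

Throughout, $H=(V,E)$ is a finite hypergraph with non-empty edges, and its \emph{rank} is $\max_{e\in E}|e|$. An edge with $k$ vertices is a \emph{$k$-edge}, and these edges form the set $E_k$. We write $N(v)$ for the set of edges through a vertex $v$, and call $|N(v)|$ the \emph{degree} of $v$. We write $N[e]$ for the set of edges that meet an edge $e$, including $e$ itself. A \emph{subgraph} of $H$ is obtained by deleting edges.

A \emph{matching} is a set of edges no two of which meet. A \emph{fractional matching} assigns a value $x(e)\ge 0$ to each edge so that
\[
\sum_{e\in N(v)}x(e)\le 1\qquad\text{for every } v\in V.
\]
The vertices where equality holds are \emph{tight}. The fractional matchings form a polytope, whose extreme points are called \emph{basic}. For weights $w:E\to\mathbb R_{\ge0}$, let $w^*$ be the maximum of $\sum_e w(e)x(e)$ over this polytope.

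\paragraph{The FKS Conjecture.} The following conjecture predicts that a fractional matching can be rounded so that the loss on each edge depends only on the size of that edge. Put
\[
h^*(k)=\frac{1}{k-1+1/k},\qquad\text{so that}\qquad h^*(1)=1,\quad h^*(2)=\tfrac23,\quad h^*(3)=\tfrac37 .
\]

\begin{conjecture}[\cite{fks}]\label{conj}
For every hypergraph $H$ and all weights $w:E\to\mathbb R_{\ge0}$, some matching $M$ satisfies $\sum_{e\in M}w(e)/h^*(|e|)\ge w^*$.
\end{conjecture}

F\"uredi, Kahn \& Seymour \cite{fks} settled the cases where $H$ is uniform, $H$ is intersecting, or $w$ is constant. Chan \& Lau \cite{chan} gave an algorithm for the uniform case, and that bound has since been extended to $b$-matchings \cite{parekh} and to matchoids \cite{cong}. For edges of mixed sizes, Anegg, Angelidakis \& Zenklusen \cite{anegg} proved the statement with $1/|e|$ in place of $h^*(|e|)$. Bansal \& Harris \cite{bh} improved these factors and proved Conjecture~\ref{conj} for rank 3. The purpose of this note is to simplify the proofs of those two results.

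\section{Iterative rounding and the results}

We use the framework of \cite{bh}, which adapts the local-ratio algorithm of \cite{chan} to edges of different sizes. Each edge is given a \emph{discount factor} $g(e)\in[0,1]$. Under a fractional matching $x$, the \emph{load} of an edge $e$ is
\[
\lambda(e)=\sum_{f\in N[e]}g(f)x(f).
\]

\begin{definition}[\cite{bh}]
A basic fractional matching is \emph{stuck for $g$} if every edge has load greater than $1$. We call $g$ \emph{good for $H$} if this happens for no basic fractional matching of any subgraph of $H$ with at least one edge.
\end{definition}

Below is the algorithm of \cite{bh}, written in terms of the rescaled weights $u=w/g$. It accepts any function $u:E\to\mathbb R$. We include its analysis to keep the note self-contained.

\medskip
\begin{algorithm}[H]
\caption{$\textsc{FindMatching}(H,g,u)$}
Delete all edges with $u(e)\le0$. If no edge remains, return $\emptyset$.\\
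Compute a basic fractional matching $x$ that maximizes $\sum_f g(f)u(f)x(f)$.\\
Pick any edge $e$ with $\lambda(e)\le1$. If there is none, fail.\\
Obtain $u'$ from $u$ by subtracting $u(e)$ on every edge of $N[e]$.\\
Let $M'=\textsc{FindMatching}(H\setminus\{e\},g,u')$.\\
Return $M'\cup\{e\}$ if this is a matching, and $M'$ otherwise.
\end{algorithm}

\begin{proposition}[\cite{bh,anegg}]\label{round}
Suppose that $g$ is good for $H$.

(Primal) If $g$ is positive, then for any weights $w\ge 0$ the call $\textsc{FindMatching}(H,g,w/g)$ returns a matching $M$ with $\sum_{e\in M}w(e)/g(e)\ge w^*$. It takes polynomial time on rational input.

(Dual) For every fractional matching $x$, there is a random matching $M$ with $\Pr(e\in M)=g(e)x(e)$ for all edges $e$.
\end{proposition}
\begin{proof}
As $g$ is good, line 3 never fails. We show by induction on $|E|$ that, for every $u$, the output $M$ satisfies
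\begin{equation}\label{lr}
\sum_{f\in M}u(f)\ \ge\ \max_x \sum_{f\in E} g(f)u(f)x(f),
\end{equation}
where the maximum is over fractional matchings. Line 1 does not change this maximum, and \eqref{lr} is trivial if no edge remains. Otherwise $u(e)>0$, $u'(e)=0$, and $M$ contains an edge of $N[e]$. By induction and $\lambda(e)\le1$, the optimum $x$ from line 2 satisfies
\[
\sum_{f\in M}u(f)\ \ge\ u(e)+\sum_{f\in M'}u'(f)\ \ge\ u(e)\lambda(e)+\sum_f g(f)u'(f)x(f)\ =\ \sum_f g(f)u(f)x(f).
\]

Taking $u=w/g$ in \eqref{lr} gives the primal bound. At most $|E|$ linear programs are solved, and each updated weight is a difference of two positive current weights, so the running time is polynomial. Finally, \eqref{lr} says that no hyperplane separates a vector $(g(e)x(e))_{e\in E}$ from the convex hull of the matchings. The vector therefore lies in that hull, which is the dual statement.
\end{proof}

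\subsection{The results}

The substance of \cite{bh} lies in showing that particular discount factors are good. We give new proofs of the following two theorems, in Sections~\ref{sec3} and~\ref{sec4} respectively.

\begin{theorem}[\cite{bh}]\label{thm1}
The discount factor $g(e)=h^*(|e|)$ is good for every hypergraph of rank at most $3$. Hence Conjecture~\ref{conj} holds for these hypergraphs, and \textsc{FindMatching} produces the required matching.
\end{theorem}

\begin{theorem}[\cite{bh}]\label{thm2}
Suppose that $h:\{1,2,\dots\}\to[0,1]$ satisfies, for every $k\ge2$,
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(A1)] $h(k+1)\le h(k)$,
\item[(A2)] $h(k)\le h^*(k)$,
\item[(A3)] $h(k+1)+(k-1)h(k)\le1$.
\end{enumerate}
Then $g(e)=h(|e|)$ is good for every hypergraph. Hence every fractional matching $x$ admits a random matching $M$ with $\Pr(e\in M)\ge h(|e|)\,x(e)$ for all edges $e$.\footnote{The factor $x(e)$ is missing from the statement in \cite{bh}. This is a misprint, as a large star shows.}
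\end{theorem}

Several admissible functions $h$ are listed in \cite{bh}. The simplest gives the next bound, which we verify in Appendix~\ref{app}.

\begin{corollary}[\cite{bh}]\label{cor}
Let $h(1)=1$ and $h(k)=1/(k-\delta(k))$ for $k\ge2$, where $\delta(k)=k/(k^2+k-1)$. Then $g(e)=h(|e|)$ is good for every hypergraph.
\end{corollary}

\paragraph{Intuition.} Bansal \& Harris prove both theorems by summing load inequalities over many edges and keeping account of the interaction between different edge sizes. For Theorem~\ref{thm1}, successive eliminations lead to a rational inequality in the number $n$ of $2$-edges that meet a given $3$-edge. That inequality fails for some real $n$, and is checked separately at $n=0,\dots,4$. (Their calculation also gives bounds for other pairs of edge sizes, which we do not revisit.)

We never sum the load inequalities. In rank 3, we use them only to describe the surroundings of an edge of value at least $1/2$, and then we count vertices. A stuck solution has at least as many tight vertices of degree two as it has $2$-edges. Each such vertex claims for itself two of the vertices covered by $2$-edges. This forces the $2$-edges to be pairwise disjoint, and then their loads are below $1$.

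For Theorem~\ref{thm2}, we name an edge of load at most $1$ directly: choose a vertex of small degree, and then the edge of largest value through it. This selection rule comes from Chan \& Lau \cite{chan}; see also \cite{parekh}. We apply it to the edges of minimum size, which are also the edges considered in \cite{bh}. The load is then bounded by a convex combination of the two quantities controlled by (A2) and (A3).

\subsection{Two bounds for stuck fractional matchings}

Both proofs are by contradiction. If $g$ is not good, then some subgraph with at least one edge has a stuck basic fractional matching $x$. The loads are positive, so $x\ne0$. Deleting the edges of value zero preserves the remaining loads, and it keeps $x$ basic because it amounts to passing to a face of the polytope. We rename the resulting hypergraph $H$, and assume through the end of Section~\ref{sec4} that
\[
E\neq\emptyset,\qquad x\text{ is basic},\qquad x(e)>0\text{ and }\lambda(e)>1\text{ for all }e\in E.
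\]
Let $B$ be the set of tight vertices. The first bound is the usual dimension count for extreme points, in the form used in \cite{bh}.

\begin{proposition}\label{count}
The edges of any set $L\subseteq E$ cover at least $|L|$ tight vertices. In particular, $|E|\le|B|$.
\end{proposition}
\begin{proof}
Otherwise there is a non-zero vector $z$, supported on $L$, with $\sum_{e\in N(v)}z(e)=0$ for all $v\in B$, since fewer than $|L|$ of these equations are non-trivial. For small $\varepsilon>0$, both $x+\varepsilon z$ and $x-\varepsilon z$ are fractional matchings, so $x$ is not basic.
\end{proof}

The second is the standard union bound on the neighborhood of an edge (compare \cite{chan,anegg}), with the discount factors included. Let $c(e)$ be the sum, over $v\in e$, of the largest discount factor in $N(v)\setminus\{e\}$, where an empty set contributes $0$.

\begin{proposition}\label{local}
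If $t\in[0,1]$ and $t\,g(e)+(1-t)\,c(e)\le1$, then $x(e)<t$. In particular, every edge has $x(e)<1$, $c(e)>1$ and $|e|\ge2$.
\end{proposition}
\begin{proof}
At each vertex of $e$, the other edges have total value at most $1-x(e)$. Thus
\[
1<\lambda(e)\le x(e)\,g(e)+(1-x(e))\,c(e).
\]
The affine function $s\mapsto s\,g(e)+(1-s)\,c(e)$ is at most $1$ at both ends of $[t,1]$, so $x(e)$ lies outside this interval. Taking $t=1$ gives $x(e)<1$. Taking $t=0$ shows that $c(e)\le1$ is impossible, and so $|e|\ge c(e)>1$.
\end{proof}

\section{Hypergraphs of rank three}\label{sec3}

Let $H$ have rank at most $3$ and let $g(e)=h^*(|e|)$. By Proposition~\ref{local}, there are only $2$-edges, with discount factor $2/3$, and $3$-edges, with discount factor $3/7$. Let $W$ be the set of vertices covered by the $2$-edges. Call an edge $f$ \emph{heavy} if $x(f)\ge1/2$.

\begin{lemma}\label{heavy}
A heavy edge $f$ is a $3$-edge with at least two vertices in $W$. No vertex of $f\cap W$ has degree two.
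\end{lemma}
\begin{proof}
Proposition~\ref{local} with $t=1/2$ shows that $g(f)+c(f)>2$. For a $2$-edge, this sum is at most $3\cdot\frac23=2$. For a $3$-edge with at most one vertex in $W$, it is at most $3\cdot\frac37+\frac23<2$. This proves the first statement.

Next, since $c(f)\le2$ and $\frac27+\frac23<1$, Proposition~\ref{local} with $t=2/3$ gives $x(f)<2/3$. Suppose that $v\in f\cap W$ has degree two, so that it lies only in $f$ and in a $2$-edge $e=\{v,v'\}$. Then every edge of $N[e]$ other than $f$ contains $v'$, and we reach the contradiction
\[
\lambda(e)\le\tfrac37\,x(f)+\tfrac23<\tfrac27+\tfrac23<1.\qedhere
\]
\end{proof}

To prove Theorem~\ref{thm1}, we estimate the size of the set $D$ of tight vertices of degree two.

\paragraph{Lower bound.} No edge has value $1$, so every tight vertex has degree at least two. Summing degrees and using Proposition~\ref{count}, we get
\[
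3|B|-|D|\ \le\ \sum_{v\in V}|N(v)|\ =\ 3|E|-|E_2|\ \le\ 3|B|-|E_2|.
\]
Hence $|D|\ge|E_2|$.

\paragraph{Upper bound.} The two edges through a vertex $v\in D$ have total value $1$, so one of them, say $f_v$, is heavy. By Lemma~\ref{heavy}, we have $v\notin W$, and the other two vertices of $f_v$ are in $W$. In particular, different vertices $v$ give different edges $f_v$. A vertex of $W$ cannot lie in two heavy $3$-edges, because it also lies in a $2$-edge of positive value. The pairs $f_v\setminus\{v\}$ are therefore disjoint subsets of $W$, and $2|D|\le|W|$.

\paragraph{Combining the bounds.} We have shown that $|W|\ge2|E_2|$, which means that the $2$-edges are pairwise disjoint. Any $2$-edge $e$ would then have $c(e)\le 6/7$, contrary to Proposition~\ref{local}. So all edges have size $3$, and $c(e)\le9/7$ for each of them. As $\frac13\cdot\frac37+\frac23\cdot\frac97=1$, Proposition~\ref{local} gives $x(e)<1/3$ for all $e$. But then
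\[
|B|\le\sum_{v\in V}\sum_{e\in N(v)}x(e)=3\sum_{e\in E}x(e)<|E|,
\]
contrary to Proposition~\ref{count}. This proves Theorem~\ref{thm1}.\qed

\section{Proof of Theorem~\ref{thm2}}\label{sec4}

Now let $g(e)=h(|e|)$, and let $k$ be the minimum size of an edge. Proposition~\ref{local} gives $k\ge2$. Put $p=h(k)$ and $q=h(k+1)$. By (A1), every edge outside $E_k$ has discount factor at most $q$, and $q\le p$.

By Proposition~\ref{count}, the $k$-edges cover at least $|E_k|$ vertices. They have $k|E_k|$ incidences in all, so some covered vertex $v$ lies in at most $k$ of them. Let $a\in(0,1]$ be the total value of the $k$-edges through $v$, and let $e$ be one of these edges with the largest value. Then $x(e)\ge a/k$.

The edges through $v$, including $e$, contribute at most $pa+q(1-a)$ to the load of $e$. At each of the other $k-1$ vertices of $e$, the edges other than $e$ contribute at most $p(1-a/k)$. Therefore
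\begin{align*}
\lambda(e)&\le pa+q(1-a)+(k-1)\,p\,(1-a/k)\\
&=a\cdot(k-1+1/k)\,p\ +\ (1-a)\cdot\bigl(q+(k-1)p\bigr).
\end{align*}
By (A2) and (A3), this is at most $a+(1-a)=1$. So $x$ is not stuck, a contradiction.\qed

\appendix
\section{Proof of Corollary~\ref{cor}}\label{app}

Let $k\ge2$. We can write $h(k)=\frac1k+\frac1{(k-1)k(k+2)}$, which is positive and decreasing, so (A1) holds. Condition (A2) follows from $\delta(k)\le1/k\le1-1/k$. For (A3), we have
\[
h(k+1)+(k-1)h(k)=1-\frac1{k(k+1)(k+2)}+\frac1{k(k+1)(k+3)}<1.
\]
Theorem~\ref{thm2} now applies.\qed

\end{document}
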